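# Instability of solitons in a $\mathcal{PT}$-symmetric periodic potential with local or nonlocal nonlinearity

Claude

*Autonomous unpublished manuscript*

## Abstract

The stability of solitons in a sinusoidal $\mathcal{PT}$-symmetric lattice is studied analytically below the symmetry-breaking threshold. We prove that every soliton is orbitally unstable as soon as gain and loss are present. For any lattice depth, any degree of nonlocality and either sign of the nonlinearity, generic inputs arbitrarily close to the soliton reach unbounded power. For deep lattices with a nonlocal response we also construct the fundamental solitons and obtain a closed formula for the rate of their exponential instability. This rate is proportional to the gain, except possibly at exponentially small gain.

## I. Introduction

A complex potential obeying $V(x)=V^*(-x)$ can have an entirely real spectrum [1]. In optics such $\mathcal{PT}$-symmetric potentials describe guides with balanced gain and loss. When arranged periodically they support continuous families of solitons [2], whose stability has been studied extensively [3].

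For a local Kerr response, Nixon, Ge and Yang [4] computed the linearization spectra in the sinusoidal lattice and found both stable and unstable families. In their simulations the spectrally stable solitons were also nonlinearly stable. Small solitons near a band edge were treated by formal exponential asymptotics in Ref. [5], and their existence was proved by Dohnal and Pelinovsky [6]. Stable solitons were reported numerically in nonlocal focusing media as well [7].

For a nonlocal defocusing response, Jisha, Alberucci, Brazhnyi and Assanto [8] reached a different conclusion. From computations on fundamental gap solitons at one lattice depth, they inferred that any imaginary potential causes instability, whatever the nonlocality. The instability appeared as a sideways transfer of power, at a rate proportional to the gain. To our knowledge neither statement has been proved, and no formula for the rate is available.

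In this paper we address both points. We prove that the instability is universal in the Lyapunov sense: it affects every soliton in every gap, including the spectrally stable one-dimensional solitons of Ref. [4]. For deep lattices we derive the unstable eigenvalues, with error bounds, in both defocusing and focusing nonlocal media. The first result builds on the non-normality of the complex Mathieu operator established by Djakov and Mityagin [9] and Veliev [10]. The mechanism behind the second is a self-induced version of Longhi's complex Wannier–Stark ladder [11].

## II. Nonlocal solitons in the $\mathcal{PT}$-symmetric lattice

We use the model of Ref. [8], allowing for both signs of the nonlinearity:

$$i\Psi_z=\mathcal H\Psi+s\,\mathcal N(\Psi),\qquad \mathcal N(\Psi)=\Psi\,D|\Psi|^2,\qquad D=(1-\sigma\partial_x^2)^{-1},\tag{1}$$

$$\mathcal H=-\tfrac12\partial_x^2+V(x),\qquad V=V_r\sin^2x-iV_i\sin2x .\tag{2}$$

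Here $s=1$ is defocusing, $s=-1$ is focusing, and $\sigma\ge0$ is the degree of nonlocality. Reflection reverses the sign of $V_i$, so the unbroken phase is covered by $0\le V_i<V_r/2$. We write $\|\cdot\|$ for the $L^2$ norm, $P=\|\Psi\|^2$ for the power, and $H^k$ for the Sobolev space of integer order $k\geq1$. A soliton is a solution $\phi(x)e^{-i\mu z}$ with real $\mu$ and $\phi\in H^1$. By Eq. (1), $\phi$ then belongs to every $H^k$.

Equation (1) has a global flow, continuous in $H^k$, by the usual argument. Since $D$ is a contraction on $H^k$ and on $L^\infty$, the map $\mathcal N$ is locally Lipschitz on $H^k$, and $\|\mathcal N(\Psi)\|_{H^k}\le C\|\Psi\|_\infty^2\|\Psi\|_{H^k}$. It therefore suffices to bound the $H^1$ norm on finite intervals. We have $P'\le2V_iP$, and the derivative of $\int(|\Psi_x|^2+s|\Psi|^2D|\Psi|^2)\,dx$ is at most $C(\|\Psi\|_{H^1}^2+\int|\Psi|^4dx)$. Both quartic integrals are at most $P^{3/2}\|\Psi_x\|$, so Gronwall's inequality gives the bound.

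### A. Linear eigenmodes and Bragg amplification

The potential is a real Mathieu potential displaced by an imaginary distance [12]:

$$V=\frac{V_r}{2}-\frac U2\cos(2x-2i\tau),\qquad U=\sqrt{V_r^2-4V_i^2},\qquad e^{4\tau}=R\equiv\frac{V_r+2V_i}{V_r-2V_i}.\tag{3}$$

Its bands are those of $\mathcal H_U=-\frac12\partial_x^2-\frac U2\cos2x$, shifted by $V_r/2$. Power oscillations at the first Bragg angle are well known [13]. Here we need the Bragg angles of high order $N$.

In this subsection we work with $2\pi$-periodic functions, and the scalar product is the average over a period. Let $b_N(x,z)=e^{-iz\mathcal H}e^{-iNx}$, which is smooth in $x$. Expand the propagator in its convergent Dyson series in the cosine term of Eq. (3). Relative to $\mathcal H_U$, each step that raises the wavenumber by 2 carries a factor $e^{2\tau}$, and each step that lowers it carries $e^{-2\tau}$. Every path from $-N$ to $N$ thus carries $R^{N/2}$. Since $\mathcal H_U$ preserves parity,

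$$|\langle e^{iNx},b_N\rangle|=\frac{R^{N/2}}2\left|\langle f_+,e^{-iz\mathcal H_U}f_+\rangle-\langle f_-,e^{-iz\mathcal H_U}f_-\rangle\right|,\tag{4}$$

where $f_+=\sqrt2\cos Nx$ and $f_-=\sqrt2\sin Nx$.

Take $N\ge U+1$. Consider the invariant subspace spanned by the cosines (for $f_+$) or sines (for $f_-$) with wavenumber congruent to $N$ modulo 2. There the free level $N^2/2$ is simple and lies at least $2(N-1)\ge2U$ from the others. The potential moves each level by at most $U/2$. One level therefore becomes an edge $\alpha_\pm$ of the $N$th gap, and all the others stay at least $3U/2$ from $N^2/2$.

Because $\|(\mathcal H_U-N^2/2)f_\pm\|\le U/2$, those other levels carry at most $1/9$ of the weight of $f_\pm$. Hence

$$\left|\langle f_\pm,e^{-iz\mathcal H_U}f_\pm\rangle-e^{-iz\alpha_\pm}\right|\le 2/9\quad\text{for all }z.$$

By Ince's theorem every gap of the Mathieu operator is open [14], so $z_N=\pi/|\alpha_+-\alpha_-|$ is finite. At $z=z_N$ the two phases are opposite, and Eq. (4) is at least $\frac79R^{N/2}$. Consequently

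$$\frac1{2\pi}\int_0^{2\pi}|b_N(x,z_N)|^2dx\ \ge\ \frac12R^N .\tag{5}$$

The $N$th gap of $-\partial_x^2+2q\cos2x$ has width $8(|q|/4)^N[(N-1)!]^{-2}[1+o(1)]$ as $N\to\infty$ [15]. This gives

$$z_N=\frac\pi4\left(\frac8U\right)^N[(N-1)!]^2\,[1+o(1)].\tag{6}$$

For any $V_i>0$ the amplification (5) is unbounded in $N$, although the spectrum is real. The same factor $R^N$ underlies the proof in Ref. [9] that the periodic eigenfunctions do not form a basis. Equation (5) is an explicit dynamical form of that fact.

### B. Nonlinear case: fundamental solitons in a deep lattice

In this subsection and in Sec. III A we fix $\sigma>0$ and a number $a$ with $0<|a|<1$. We take $s=\operatorname{sgn}a$ and set

$$\omega=\sqrt{2V_r},\qquad \mu=\omega\left(a+\tfrac12\right),\qquad \eta=\frac{V_i}{V_r},\qquad d=\sqrt\sigma,\qquad \rho=e^{-\pi/d}.$$

The small parameter is

$$\epsilon=\omega^{-1/2}+|\eta|\,\omega^{1/2},\tag{7}$$

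so that $V_r\gg1$ and $V_i\ll V_r^{3/4}$. All statements hold for sufficiently small $\epsilon$. Constants depend only on $\sigma$, $a$ and the channel index $n$ introduced below.

The two lowest bands lie near $\omega/2$ and $3\omega/2$. Thus $0<a<1$ spans the first finite gap, and $a<0$ lies in the semi-infinite gap.

*Scaled operators.* We have $\mathcal H-\mu=\omega(h-i\nu-a)$, where

$$h=-\frac1{2\omega}\partial_x^2+\frac\omega2\sin^2x-\frac12,\qquad \nu=\eta\,\omega\sin x\cos x .$$

Let $X$ be $H^2$ with the norm $\|f\|_X=\|(h+1)f\|$. The form inequalities $\omega\sin^2x\le2h+1\le(h+1)^2$ give

$$\|f\sin x\|\le\omega^{-1/2}\|f\|_X,\qquad \|\nu f\|\le\epsilon\|f\|_X .\tag{8}$$

Operator errors written $O(\epsilon)$ refer to the norm from $X$ to $L^2$.

Let $I_j$ be the cell $|x-j\pi|<\pi/2$. Fix a smooth even cutoff $0\le\zeta\le1$, compactly supported in $I_0$ and equal to 1 on $[-1,1]$. For $m=0,1$ let $g_{mj}$ be the normalized function $\zeta(x)x^me^{-\omega x^2/2}$, translated to $I_j$. These functions are orthonormal, and $\|(h-m)g_{mj}\|=O(\omega^{-1})$. Write $g=g_{00}$ and $\Pi_0=|g\rangle\langle g|$, and let $Q$ project on the orthogonal complement of all the $g_{mj}$.

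The Neumann and Dirichlet levels of $h$ on one cell are both $m+O(\omega^{-1})$, for each fixed $m=0,1,2,\dots$. This is the expansion $-2q+(4m+2)\sqrt q+O(1)$ of the Mathieu characteristic values [14], with $q=\omega^2/4$. It follows that $g_{0j}$ and $g_{1j}$ approximate the two lowest Neumann modes to $O(\omega^{-1})$. Summing the quadratic form of $h$ over the cells gives $QhQ\ge2-O(\omega^{-1})$ on the range of $Q$.

Now define the self-adjoint operator

$$T=\sum_{m,j}\left(m-a+a\rho^{|j|}\right)|g_{mj}\rangle\langle g_{mj}|+Q\left(h-a+ae^{-|x|/d}\right)Q .\tag{9}$$

Its last block is larger than 1. The function $e^{-|x|/d}$ is Lipschitz, the $g_{mj}$ have width $\omega^{-1/2}$, and different cells are disjoint. Together with Eq. (8), this yields

$$h\mp i\nu-a+ae^{-|x|/d}=T+O(\epsilon).\tag{10}$$

Since $T-h$ is uniformly bounded, the inverses used below are uniformly bounded from $L^2$ to $X$ whenever they are so on $L^2$.

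*Existence.* Put $\phi=\sqrt{2d|a|\omega}\,\psi$, $\check\psi(x)=\psi(-x)$ and $(Kf)(x)=\int e^{-|x-y|/d}f(y)\,dy$, so that $D=K/2d$. For a $\mathcal{PT}$-symmetric profile, $\psi^*=\check\psi$, the stationary equation reads

$$F(\psi)\equiv(h-i\nu-a+w)\psi=0,\qquad w=aK(\psi\check\psi).\tag{11}$$

We solve it for complex $\eta$ as well, since this will be needed later. The map $F$ is polynomial in $(\psi,\eta)$. Because $\|Kf\|_\infty\le\|f\|_{L^1}$, its second derivative in $\psi$ is uniformly bounded on bounded sets.

The narrowness of $g$ gives $Kg^2=e^{-|x|/d}+O(\epsilon)$ uniformly in $x$. It also gives $gKg=\Pi_0+O(\epsilon)$ in Hilbert–Schmidt norm, where $f_1Kf_2$ denotes the operator $u\mapsto f_1K(f_2u)$. Therefore

$$\|F(g)\|=O(\epsilon),\qquad F'(g)=T+2a\Pi_0+O(\epsilon).$$

By Eq. (9), the spectrum of $T+2a\Pi_0$ stays at least $\min\{|a|(1-\rho),\,1-|a|\}$ away from zero. Hence $\psi\mapsto\psi-(T+2a\Pi_0)^{-1}F(\psi)$ is a contraction on a small ball of fixed radius about $g$ in $X$. Its unique fixed point satisfies $\|\psi-g\|_X=O(\epsilon)$ and is holomorphic in $\eta$.

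By uniqueness, reversing $\eta$ replaces $\psi$ with $\check\psi$, and $\psi^*=\check\psi$ for real $\eta$. This solution is the fundamental on-site soliton, with power $P=2d|a|\omega[1+O(\epsilon)]$. Its potential $w$ is even. Since $\|\psi\check\psi-g^2\|_{L^1}=O(\epsilon)$, we have, uniformly in $x$,

$$w=ae^{-|x|/d}+O(\epsilon),\qquad w'=-\frac ad\,e^{-x/d}+O(\epsilon)\quad(x\ge1).\tag{12}$$

*Tails.* Let $\eta$ be real and put $\xi=e^{-\omega/8}$. We use an estimate of Agmon type [16]. Suppose that $(h+Y)u=0$, either on the line or on one cell with Dirichlet conditions, where $Y$ is a bounded function with $\operatorname{Re}Y\ge-C$. Let

$$\theta=\exp\left[\tfrac\omega4\max\{\operatorname{dist}(x,\pi\mathbb Z)-\tfrac12,\,0\}\right]-1 .$$

On the support of $\theta$, the real part of the total potential exceeds $\omega/10$. Multiplying the equation by $\theta^2u^*$, integrating and taking the real part gives

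$$\frac{\|(\theta u)'\|^2}{2\omega}+\frac\omega{10}\|\theta u\|^2\le\frac{\|\theta'u\|^2}{2\omega}\le\frac\omega{16}\left(\|\theta u\|^2+\|u\|^2\right).$$

On the barriers $B=\{x:\operatorname{dist}(x,\pi\mathbb Z)\ge1\}$ we have $\theta\ge\xi^{-1}-1$. Therefore

$$\|u\|_{L^2(B)}+\omega^{-1}\|u'\|_{L^2(B)}\le C\xi\|u\| .\tag{13}$$

Apply this to $u=\psi$, and write $S=h-i\nu-a+w$. The function $S(1-\zeta)\psi=-[h,\zeta]\psi$ is $O(\xi)$, and so is $\Pi_0(1-\zeta)\psi$. The operator $S+2a\Pi_0=T+2a\Pi_0+O(\epsilon)$ has a uniformly bounded inverse, so

$$\|(1-\zeta)\psi\|=O(\xi).\tag{14}$$

## III. Stability and dynamical evolution

### A. Linear stability analysis

We perturb $\psi$ by $p(x)e^{-i\lambda z}+q^*(x)e^{i\lambda^*z}$, so that $\operatorname{Im}\lambda>0$ means growth. With $\lambda=\omega\Lambda$, the linearization of Eq. (1) is $\mathcal L(p,q)^T=\Lambda(p,q)^T$, where

$$\mathcal L=\begin{pmatrix}S+a\psi K\check\psi&a\psi K\psi\\-a\check\psi K\check\psi&-\check S-a\check\psi K\psi\end{pmatrix},\qquad \check S=h+i\nu-a+w .\tag{15}$$

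We first isolate the two eigenvalues belonging to the channels $x=\pm n\pi$, with $n\geq1$. We then compute the gain in one channel and finally couple the two, as in the semiclassical theory of multiple wells [17].

*Isolating the pair.* The estimates of Sec. II B give, also for complex $\eta$,

$$\mathcal L=\mathcal L_0+O(\epsilon),\qquad \mathcal L_0=\begin{pmatrix}T+a\Pi_0&a\Pi_0\\-a\Pi_0&-T-a\Pi_0\end{pmatrix}.$$

On the span of $(g,0)$ and $(0,g)$, the operator $\mathcal L_0$ is a fixed nilpotent matrix. On the orthogonal complement it is the self-adjoint operator $T\oplus(-T)$. Its spectrum in the unit disk therefore consists of the numbers $\pm(m-a+a\rho^j)$ that lie there, with $m=0,1$ and $j=0,1,\dots,\infty$.

Consider $\Lambda_n=-a(1-\rho^n)$, whose eigenvectors are $(g_{0,\pm n},0)$. It is an isolated eigenvalue of multiplicity two provided that

$$\rho^n+\rho^j\ne2-1/a\qquad\text{for }j=0,1,\dots,\infty .\tag{16}$$

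We call such $n$ nonresonant. For $a\le1/2$ every $n$ is nonresonant. For $a>1/2$ only finitely many $n$ are excluded. Indeed, if equality holds in (16), the larger term on the left is at least $1-1/(2a)>0$. It can then take only finitely many values, each of which fixes the other term.

Fix a nonresonant $n$ and a small circle about $\Lambda_n$, independent of $\epsilon$, that separates it from the rest of the spectrum of $\mathcal L_0$. By a Neumann series, the resolvent of $\mathcal L$ is uniformly bounded on this circle. The projector

$$\Pi=\frac1{2\pi i}\oint(\Lambda-\mathcal L)^{-1}d\Lambda$$

differs from that of $\mathcal L_0$ by $O(\epsilon)$, so it has rank two [18]. We call the enclosed eigenvalues $\Lambda'$ and $\Lambda''$.

*Gain in one channel.* Let $\eta\ge0$. Keeping $w$ and $U$ fixed, we switch on the imaginary displacement of Eq. (3) gradually:

$$V_t=\frac{V_r}2-\frac U2\cos(2x-2it),\qquad S_t=h+\frac{V_t-V_r\sin^2x}{\omega}-a+w,\qquad 0\le t\le\tau .$$

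We consider $S_t$ on $I_n$ with Dirichlet conditions. It is self-adjoint at $t=0$, and at $t=\tau$ it acts as $S$.

The real part of $(V_t-V_r\sin^2x)/\omega$ has modulus at most $(V_r-U)/2\omega\le\epsilon^2$. Its imaginary part has modulus at most $|\nu|$. Moreover $|w-w(n\pi)|\le C|\sin x|$ on $I_n$. Equation (8) also holds on a Dirichlet cell, so $S_t=h+\Lambda_n+O(\epsilon)$. Hence $S_t$ has a simple eigenvalue $E(t)=\Lambda_n+O(\epsilon)$, analytic in $t$ and real at $t=0$. Its normalized eigenfunction is $u=g_{0n}+O(\epsilon)$ in $L^2$.

The operator $S_t$ is symmetric with respect to the bilinear form $\int f_1f_2\,dx$, and $\partial_tV_t=-i\partial_xV_t$. Therefore

$$\frac{dE}{dt}\int u^2dx=-\frac i\omega\int u^2\,\partial_xV_t\,dx .$$

Multiplying $(S_t-E)u=0$ by $2u'$ and integrating over $I_n$ gives the balance of forces

$$\int\left(\frac{\partial_xV_t}\omega+w'\right)u^2dx=-\frac1{2\omega}\left[u'^2\right]_{\partial I_n}.$$

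Equation (13) and the differential equation give $\|u'\|_{L^2(B)}=O(\omega\xi)$ and $\|u''\|_{L^2(B)}=O(\omega^2\xi)$. The right-hand side is thus $O(\omega^2\xi^2)$, which is $O(\epsilon)$. Combining the two identities with Eq. (12), we find $dE/dt=-ia\rho^n/d+O(\epsilon)$. Since $\tau=\eta[1+O(\eta^2)]$, integration gives

$$\operatorname{Im}E(\tau)=-\frac{a\rho^n}{d}\,\eta\,[1+O(\epsilon)].\tag{17}$$

*Coupling the two channels.* At $t=\tau$ define $v_+=(\zeta(x-n\pi)u,\,0)$ and $v_-(x)=v_+^*(-x)$, and put $E_+=E(\tau)$, $E_-=E_+^*$. The vectors $v_\pm$ have disjoint supports and norms $1+O(\xi)$. They satisfy

$$\|(\mathcal L-E_\pm)v_\pm\|=O(\xi),$$

because the cutoff error is controlled by Eq. (13) and the terms containing $K$ by Eq. (14). Inserting this in the contour integral gives $\Pi v_\pm=v_\pm+O(\xi)$. The vectors $\Pi v_\pm$ thus form an almost orthonormal basis of the range of $\Pi$, in which

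$$\mathcal L|_{\operatorname{Ran}\Pi}=\operatorname{diag}(E_+,E_-)+O(\xi).\tag{18}$$

Let $\Theta(\eta)=(\Lambda'-\Lambda'')^2$. Equation (18) gives $\Theta=[2i\operatorname{Im}E_++O(\xi)]^2+O(\xi^2)$, and in particular $\Theta(0)=O(\xi^2)$. For $\eta\ge\eta_*\equiv e^{-\omega/10}$ we have $\xi/\eta=O(\epsilon)$, so Eq. (17) yields

$$\frac{\Theta(\eta)-\Theta(0)}{\eta^2}=-\frac{4a^2\rho^{2n}}{d^2}\,[1+O(\epsilon)].\tag{19}$$

In this range the eigenvectors of (18) are $v_\pm+O(\xi/\eta)$.

*Arbitrarily small gain.* The function $\Theta=2\operatorname{tr}[(\mathcal L\Pi)^2]-[\operatorname{tr}(\mathcal L\Pi)]^2$ is holomorphic and uniformly bounded in the complex disk $|\eta|\le1/\omega$. It is even, because reflection maps $\mathcal L(\eta)$ to $\mathcal L(-\eta)$. The left side of Eq. (19) is therefore holomorphic in the disk, and it is $O(\omega^2)$ by the maximum principle. By Cauchy's estimate it varies by only $O(\omega^3\eta_*)=O(\epsilon)$ on $[0,\eta_*]$. Thus Eq. (19) holds down to $\eta=0$.

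For real $\eta$, the operator $\mathcal L$ commutes with $\mathcal{PT}$ acting on each component. Hence $\Lambda'$ and $\Lambda''$ are either both real or complex conjugate. At $\eta=0$, $\mathcal L$ commutes with reflection and with conjugation separately. Taking $u$ real, the vectors $\Pi(v_+\pm v_-)$ show that each parity class contains exactly one of the two eigenvalues. Both are then real, so $\Theta(0)\ge0$.

Setting $\Delta_n=\frac\omega2\sqrt{\Theta(0)}$, we have proved the following.

**Theorem 1.** *Fix $\sigma>0$, $0<|a|<1$ and a nonresonant $n\geq1$ (one always exists). For sufficiently small $\epsilon$, the fundamental soliton of Sec. II B has the eigenvalues*

$$\lambda=\Omega_n\pm\sqrt{\Delta_n^2-\Gamma_n^2\,[1+O(\epsilon)]},\qquad \Gamma_n=\frac{V_i}{V_r}\,\frac{|\mu-\omega/2|}{\sqrt\sigma}\,e^{-n\pi/\sqrt\sigma}.\tag{20}$$

*The radicand and $\Omega_n=-(\mu-\omega/2)(1-e^{-n\pi/\sqrt\sigma})[1+O(\epsilon)]$ are real. The splitting $\Delta_n=O(\omega e^{-\omega/8})$ does not depend on $V_i$. If $V_i\ge V_re^{-\omega/10}$, the soliton is oscillatorily unstable, with a mode that grows at the rate $\Gamma_n[1+O(\epsilon)]$ and is localized in the channel $x=-sn\pi$.*

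The physical origin of Eq. (20) is that the nonlocal potential of the soliton tilts the empty channels. The tilt pushes their modes toward the gain on one side of the soliton and toward the loss on the other. The soliton thus supplies the force that is applied externally in Ref. [11].

Although the depth $V_r=4$ used in Ref. [8] is not asymptotically large, the case $s=n=1$ accounts for the main features found there:

- The growing mode sits at $x=-\pi$ and has $|q|\ll|p|$.
- Its rate is proportional to $V_i$.
- Both its rate and its frequency increase with $\mu$.

Equation (20) also goes beyond those observations. At fixed $\mu$, the leading rate $\Gamma_1$ is not monotonic in the nonlocality and peaks at $\sigma=\pi^2$. More distant channels supply further unstable modes. Fundamental solitons in focusing nonlocal media are unstable too, with the growing mode on the opposite side. Finally, if $\Delta_n\ne0$, the linear law ends at an exponentially small threshold $\Gamma_n\simeq\Delta_n$, below which this pair is real.

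### B. Evolution of perturbed solitons

We now drop the deep-lattice assumption and take any $\sigma\ge0$, $s=\pm1$ and $0<V_i<V_r/2$. The idea is that a broad, faint beam at a Bragg angle undergoes the amplification (5) while hardly feeling the nonlinearity.

Let $\Psi^0$ be any $H^k$ solution of Eq. (1), for instance a soliton. Fix $N\ge U+1$, $\delta>0$ and a smooth, real, compactly supported $\chi$ with $\|\chi\|=1$. Define

$$v(x,z)=\delta L^{-1/2}\chi(x/L)\,b_N(x,z),\tag{21}$$

and let $\Psi$ be the solution with input $\Psi^0(0)+v(0)$. We let $L\to\infty$ on the fixed interval $0\le z\le z_N$. Constants may now depend on everything except $L$.

The function $v$ is bounded in $H^k$, while $v$ and its first $k$ derivatives in $x$ are uniformly $O(L^{-1/2})$. Since $b_N$ solves the linear equation, every term of $(i\partial_z-\mathcal H)v$ contains a derivative of $\chi(x/L)$. This expression is therefore $O(L^{-1})$ in $H^k$.

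The difference $\mathcal N(\Psi^0+v)-\mathcal N(\Psi^0)$ is a sum of terms $f_1D(f_2f_3^*)$ in which at least one factor is $v$. We estimate that factor and its derivatives in the supremum norm, and the other two factors in $H^k$. Since $H^k$ is an algebra and $D$ is a contraction, each term is $O(L^{-1/2})$ in $H^k$.

Thus $\Psi^0+v$ solves Eq. (1) up to $O(L^{-1/2})$. The remainder $r=\Psi-\Psi^0-v$ vanishes at $z=0$. As long as $\|r\|_{H^k}\le1$, Duhamel's formula gives

$$\|r(z)\|_{H^k}\le C\int_0^z\left(\|r(z')\|_{H^k}+L^{-1/2}\right)dz' .$$

By Gronwall's inequality and continuity, $\|r\|_{H^k}=O(L^{-1/2})$ on all of $[0,z_N]$ for large $L$.

The function $v$ is bounded in $L^2$ and tends to zero uniformly, so $\langle\Psi^0,v\rangle\to0$. Also, $\|v\|^2$ tends to $\delta^2$ times the mean of $|b_N|^2$. With Eq. (5) we obtain

$$\lim_{L\to\infty}\|\Psi(0)-\Psi^0(0)\|_{H^k}=\delta(1+N^2)^{k/2},\qquad \lim_{L\to\infty}P(z_N)\ge\|\Psi^0(z_N)\|^2+\tfrac12\delta^2R^N .\tag{22}$$

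Choose $\delta=2N^{-k-1}$ and then $L$ large. The input perturbation is $O(1/N)$ in $H^k$, whereas

$$P(z_N)>N^{-2k-2}R^N,\tag{23}$$

which diverges with $N$ because $R>1$. If $\Psi^0$ is a soliton, the $L^2$ distance from $\Psi(z_N)$ to every translated and phase-rotated copy of $\phi$ is at least $\sqrt{P(z_N)}-\|\phi\|$. This distance diverges as well.

To obtain single trajectories of unbounded power we use a Baire category argument, of the kind applied by Hani to the growth of Sobolev norms [19]. Let $\mathcal O_l\subset H^k$ be the set of inputs for which (23) holds for some $N\ge\max(l,U+1)$. This set is open because the flow is continuous. It is dense by Eq. (22), because $\Psi^0$ was arbitrary. The intersection of all the $\mathcal O_l$ is therefore a dense $G_\delta$ set, on which (23) holds for infinitely many $N$. Finally, Eq. (6) gives $N\sim\ln z_N/(2\ln\ln z_N)$, and $\frac12\ln R=\operatorname{artanh}(2V_i/V_r)$. This proves our main result.

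**Theorem 2.** *Let $0<V_i<V_r/2$, $\sigma\ge0$, $s=\pm1$ and $k\ge1$. Every soliton of Eq. (1) is orbitally unstable in $H^k$: arbitrarily small perturbations carry the solution arbitrarily far from the soliton orbit. Moreover, for a dense $G_\delta$ set of inputs in $H^k$ the power is unbounded, with*

$$\limsup_{z\to\infty}\ \frac{\ln\ln z}{\ln z}\,\ln P(z)\ \ge\ \operatorname{artanh}\frac{2V_i}{V_r}.\tag{24}$$

No assumption is made on the shape, symmetry, power or linearization spectrum of the soliton. The condition $V_i>0$ cannot be removed, since $P$ is conserved at $V_i=0$.

The growth constructed here takes place in the radiation around the soliton, and Theorem 2 does not assert that the core is destroyed. For weak gain it requires high Bragg orders and, by Eq. (6), very long distances. It is therefore compatible with the robust propagation seen in simulations over finite windows and distances [2,4].

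## IV. Conclusions

We have proved that the sinusoidal $\mathcal{PT}$-symmetric lattice supports no orbitally stable soliton in its unbroken phase when gain and loss are present. This establishes, in the Lyapunov sense, the instability inferred numerically in Ref. [8]. It extends that statement to all solitons, all lattice depths and both signs of the nonlinearity. It also shows that spectral stability does not imply nonlinear stability in this system.

For deep nonlocal lattices we have constructed the fundamental solitons and derived the rate, frequency and direction of their exponential instability. Theorem 1 does not exclude other modes with larger rates. It also leaves open whether these solitons become spectrally stable at exponentially small gain, where they remain nonlinearly unstable by Theorem 2.
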